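\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
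\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cX{\mathcal{X}}
\newcommand\fU{\mathfrak{U}}
\newcommand\fX{\mathfrak{X}}
\newcommand\rH{\mathrm{H}}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Lower bounds for the visibility dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the visibility dimension of a curve of genus one, in the
sense of Mazur, can be arbitrarily large. For a very general elliptic K3
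surface, every element of prime order $p$ in the Tate--Shafarevich group
has visibility dimension at least $(p+1)/2$; the classical upper bound
is $p$. The visibility dimension is unbounded on the Tate--Shafarevich
group of every non-isotrivial complex elliptic surface with $p_g>0$, and
on the Weil--Ch\^atelet group of every elliptic curve over a number
field. For generic torsors under $g$-dimensional abelian varieties we
use essential dimension to obtain a lower bound that is exponential
in~$g$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over a field $K$ of characteristic $0$.
Torsors under $A$ are classified by the Weil--Ch\^atelet group
$\rH^1(K,A)$.

\begin{definition}\label{d.vd}
Let $A\hookrightarrow J$ be an embedding of abelian varieties over $K$.
A class $\xi\in\rH^1(K,A)$ is \emph{visible} in $J$ if it maps to zero
in $\rH^1(K,J)$. The \emph{visibility dimension} $\vd\xi$ is the least
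dimension of an abelian variety in which $\xi$ is visible.
\end{definition}

Thus $\xi$ is visible in $J$ exactly when the corresponding torsor
occurs as a coset of $A$ in $J$. This notion is due to Mazur
\cite{mazur,cm}; see also Agashe and Stein \cite{as}.

\begin{example}\label{ex.upper}
If $\xi$ vanishes over a finite extension $K'$ of $K$, then it is
visible in the Weil restriction of $A_{K'}$. For a class of order $n$
this gives
\begin{equation}\label{e.upper-g}
\vd\xi\le g\,n^{2g},\qquad g=\dim A;
\end{equation}
cf.\ \cite[\S2]{as}. If $A$ is an elliptic curve and the torsor has a
$K$-rational divisor of degree $n$, it gives
\begin{equation}\label{e.upper-1}
\vd\xi\le n.
\end{equation}
Such a divisor always exists when $\Br K=0$. By a theorem of Cassels, it
also exists when $K$ is a number field and $\xi$ is everywhere locally
trivial.
\end{example}

Much less is known in the opposite direction. For an elliptic curve $E$
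over a number field $K$, the elements of order $2$ in $\rH^1(K,E)$ have
visibility dimension $2$ (Klenke \cite{klenke}), and so do the elements
of order $3$ in the Tate--Shafarevich group $\Sha(E)$
(Mazur \cite{mazur}). Fisher \cite{fisher-inv} found elements of orders
$6$ and $7$ in Tate--Shafarevich groups over $\QQ$ with $\vd\xi\ge3$,
and in \cite{fisher-7} he visualized elements of order $7$ in abelian
threefolds. A recent survey of the literature is given in
\cite[\S1]{bcc}. We do not know of an earlier example of a curve of
genus one whose visibility dimension was shown to exceed $3$.

\begin{question}\label{q.main}
Is the visibility dimension of torsors under elliptic curves unbounded?
How far from the truth are \eqref{e.upper-g} and \eqref{e.upper-1}?
\end{question}

Our main result shows that \eqref{e.upper-1} is optimal up to a factor
of $2$ when $n$ is prime, even for torsors that are everywhere locally
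trivial. If $K$ is the function field of a smooth projective complex
curve $C$, we write $\Sha(E)$ for the group of classes in $\rH^1(K,E)$
that vanish over the completion of $K$ at each point of $C$.

\begin{theorem}\label{t.generic}
Let $h\ge2$, and let $E$ be the elliptic curve
\[
y^2=x^3+a(t)x+b(t)
\]
over $\CC(t)$, where $a$ and $b$ are polynomials of degrees $4h$ and
$6h$ whose coefficients are algebraically independent over $\QQ$. If
$\xi\in\Sha(E)$ has order $n$, and $p$ is a prime dividing $n$, then
\[
\frac{p+1}{2}\le\vd\xi\le n.
\]
\end{theorem}

Here $\Sha(E)$ contains elements of every order. The case $h=2$ is that
of a very general elliptic K3 surface with a section.

For an arbitrary elliptic curve $E$ over $\CC(C)$, with minimal elliptic
surface $X\to C$, the group $\Sha(E)$ is isomorphic to $\Br X$. It is
therefore infinite if and only if $p_g(X)>0$. This is clearly necessary
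for the visibility dimension to be unbounded on $\Sha(E)$. In the
non-isotrivial case it is also sufficient.

\begin{theorem}\label{t.surfaces}
Let $E$ be an elliptic curve over $\CC(C)$ with non-constant
$j$-invariant and infinite $\Sha(E)$. For all but finitely many primes
$p$ there is an element $\xi\in\Sha(E)$ of order $p$ with
$\vd\xi\ge(p+1)/2$.
\end{theorem}

Over number fields we prove the following.

\begin{theorem}\label{t.number}\hfil
\begin{enumeratea}
\item For every elliptic curve $E$ over a number field $K$, the
visibility dimension is unbounded on $\rH^1(K,E)$.
\item Let $E/\QQ$ have good reduction at a prime $p\ge5$. Assume that
$a_p(E)\not\equiv0,1\pmod p$ and that $E[p]$ is wildly ramified at $p$.
Then there are classes $\xi\in\rH^1(\QQ,E)$ of order $p$ that do not
vanish over $\QQ_p$, and all of them satisfy $\vd\xi\ge(p+1)/2$.
\end{enumeratea}
\end{theorem}

Curves as in (b) exist for every $p\ge5$; see Remark~\ref{r.exist}.

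Finally, we show that the exponential dependence on $g$ in
\eqref{e.upper-g} cannot be avoided, even for classes of order $2$.

\begin{theorem}\label{t.exponential}
Let $p$ be a prime and $A$ a principally polarized abelian variety of
dimension $g\ge1$ over a field $k$ of characteristic $0$. Assume that
the image of the Galois representation on $A[p]$ contains
$\Sp_{2g}(\FF_p)$. Then there are a finitely generated extension $K/k$
and a class $\xi\in\rH^1(K,A)$ of order $p$ with
\[
\vd\xi\ge p^{\,g-1/2}.
\]
\end{theorem}

\begin{remark}
We do not decide whether the visibility dimension is unbounded on
Tate--Shafarevich groups of elliptic curves over \emph{number fields},
which is the setting that Mazur first considered. Our obstruction for
elliptic curves lives at a valuation of residue characteristic $p$. Over
$\CC(C)$ such valuations are not among those that define $\Sha$. Over a
number field they are, and the classes in Theorem~\ref{t.number} are
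locally non-trivial.
\end{remark}

\subsection*{Description of contents}
In \S\ref{s.gen} we describe visible classes through Kummer theory. In
\S\ref{s.ed} we deduce that a torsor of small visibility dimension
depends on few parameters. Comparing this with the essential dimension
of $A[p]$ proves Theorem~\ref{t.exponential}.

The heart of the paper is \S\ref{s.local}, where $E$ has ordinary
reduction at a valuation of residue characteristic $p$. If a torsor of
order $p$ is visible in dimension less than $(p+1)/2$, the ambient
abelian variety becomes semistable over a tame extension. We show that
this forces an inequality between the ramification of the torsor and
that of $E[p]$. Theorem~\ref{t.number} follows in \S\ref{s.number}.

To apply the inequality to a complex elliptic surface, we identify $\CC$
with $\overline{\QQ}_p$ and work at the generic point of the reduction
of $C$. In \S\ref{s.hodge} we find Brauer classes that survive there,
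using an \'etale-local variant of results of Bloch and Esnault \cite{be}
and of Farb, Kisin and Wolfson \cite{fkw}. Theorems~\ref{t.generic}
and~\ref{t.surfaces} are proved in \S\ref{s.surfaces}.

\subsection*{Notation}
Cohomology with coefficients in a group scheme is fppf cohomology. All
finite flat group schemes are commutative, and $\cH^\vee$ denotes the
Cartier dual of $\cH$. If multiplication by $N$ on a commutative group
scheme $G$ over $S$ is finite, flat and surjective, we write
$\kappa_N\colon G(S)\to\rH^1(S,G[N])$ for the Kummer map. The symbol
$\zeta_p$ stands for a primitive $p$-th root of unity.

\section{Generalities}\label{s.gen}

It is immediate from Definition~\ref{d.vd} that $\vd\xi$ does not
increase when we extend the ground field or replace $\xi$ by a multiple.
Also, $\vd\xi=\dim A$ if and only if $\xi=0$. The next two lemmas are
standard.

\begin{lemma}\label{l.kummer}
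Suppose that $\xi\in\rH^1(K,A)$ is visible in $J$, and set $B=J/A$. For
every sufficiently divisible integer $N>0$ there are a point $b\in B(K)$
and a homomorphism $\phi\colon B[N]\to A[N]$ such that $\xi$ is the
image of $\phi_*\kappa_N(b)$.
\end{lemma}

\begin{proof}
The class $\xi$ is the coboundary of a point $b\in B(K)$. By Poincar\'e
reducibility there is a homomorphism $s\colon B\to J$ whose composite
with $J\to B$ is multiplication by $N$. Let $\phi$ be the restriction of
$s$ to $B[N]$. If $Nb'=b$, then $s(b')$ lifts $b$, so $\xi$ is
represented by the cocycle $\sigma\mapsto\phi(\sigma b'-b')$.
\end{proof}

\begin{lemma}\label{l.semistable}
Let $L$ be a complete discretely valued field of residue characteristic
$p\ge5$, and $B$ an abelian variety of dimension $d\ge1$ over $L$.
\begin{enumeratea}
\item $B$ becomes semistable over an extension of degree less than
$3^{4d^2}$.
\item If $2d<p-1$, then $B$ becomes semistable over an extension of
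degree prime to $p$.
\end{enumeratea}
\end{lemma}

\begin{proof}
By Raynaud's criterion \cite[IX, 4.7]{sga7}, $B$ is semistable over
$L(B[\ell])$ for every odd prime $\ell\ne p$. The degree of this field
divides
\[
|\GL_{2d}(\FF_\ell)|=\ell^{d(2d-1)}\prod_{i=1}^{2d}(\ell^i-1).
\]
For (a) take $\ell=3$. For (b) take $\ell$ to be a primitive root
modulo $p$.
\end{proof}

\section{Essential dimension and generic torsors}\label{s.ed}

Let $k$ be a field of characteristic $0$ and $G$ a finite group scheme
over $k$. For an extension $K/k$ and a class $s\in\rH^1(K,G)$, we denote
by $\ed s$ its essential dimension: the least transcendence degree over
$k$ of an intermediate field from which $s$ is induced.

\begin{proposition}\label{p.ed}
Let $A$ be an abelian variety of dimension $g\ge1$ over $k$, let
$s\in\rH^1(K,A[n])$, and let $\xi$ be the image of $s$ in $\rH^1(K,A)$.
Then $\ed s\le(\vd\xi)^2$.
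\end{proposition}

\begin{proof}
Write $D=\vd\xi=g+d$. Choose $B$, $N$, $b$ and $\phi$ as in
Lemma~\ref{l.kummer}, with $\dim B=d$, and choose a polarization
$\lambda$ of $B$. The geometric automorphism group of $(B,\lambda)$ is
finite and acts faithfully on the Lie algebra. Since $K$ is infinite,
there is a $K$-rational vector $v\in\Lie B$ with trivial stabilizer.

Let $\cS$ be the moduli stack over $k$ of quintuples
$(B,\lambda,\phi,b,v)$, where $d$, $N$ and $\deg\lambda$ are fixed. It
is a Deligne--Mumford stack of finite type with finite inertia. The
polarized variety contributes $d(d+1)/2$ to its dimension, the choice of
$\phi$ is finite \'etale, and $b$ and $v$ contribute $d$ each. Hence
$\dim\cS=d(d+5)/2$.

Our quintuple lies in the open substack of $\cS$ with trivial inertia,
which is an algebraic space. It is therefore defined over a subfield
$K_0\subseteq K$ of transcendence degree at most $d(d+5)/2$ over $k$.
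Consequently $\xi$ comes from an $A$-torsor $T$ over $K_0$.

Now $s$ is a reduction of the structure group of $T_K$ to $A[n]$. So it
is the fiber of $T\to T/A[n]$ over a $K$-point. Adjoining the
coordinates of this point to $K_0$, and using $d\le D-1$, we obtain
\[
\ed s\le\frac{d(d+5)}2+g=\frac{d(d+3)}2+D
\le\frac{(D-1)(D+2)}2+D\le D^2.\qedhere
\]
\end{proof}

Exponential lower bounds on essential dimension come from the index of a
gerbe, by a method of Brosnan, Reichstein and Vistoli \cite{brv} that
was extended by Karpenko and Merkurjev \cite{km}. (In \cite{brv} it is
applied, among other things, to the torsion of a Tate curve.) We use it
in the following form, due to L\"otscher, MacDonald, Meyer and
Reichstein.

\begin{theorem}[{\cite[Theorem 1.3(a)]{lmmr}}]\label{t.lmmr}
Let $G$ be a finite group scheme of $p$-power order over $k$, and let
$k^{(p)}$ be the fixed field of a Sylow $p$-subgroup of the absolute
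Galois group of $k$. Let $m$ be the least dimension of a faithful
representation of $G$ over $k^{(p)}$. Then there are a finitely
generated extension $K/k$ and a class $s\in\rH^1(K,G)$ with
$\ed s\ge m$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.exponential}]
The Weil pairing identifies the character group of $G=A[p]$ with
$V=A[p](\overline k)$. The Galois group of $k^{(p)}$ acts on $V$ through
a Sylow $p$-subgroup $U$ of $\Sp(V)$. This subgroup fixes a non-zero
vector $v_0$, and it contains the unipotent radical of the stabilizer of
the line $\FF_pv_0$. That radical acts transitively on each affine
hyperplane $\{v\mid\langle v_0,v\rangle=c\}$ with $c\ne0$.

The weights of a faithful representation of $G$ over $k^{(p)}$ form a
$U$-stable generating set of $V$. So they include one of these
hyperplanes, and $m\ge p^{2g-1}$. Take $s$ as in Theorem~\ref{t.lmmr},
and let $\xi$ be its image in $\rH^1(K,A)$. Proposition~\ref{p.ed} gives
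$\vd\xi\ge p^{g-1/2}$. This number exceeds $g$, so $\xi\neq0$, and $\xi$
has order $p$.
\end{proof}

\section{Elliptic curves with ordinary reduction}\label{s.local}

Throughout this section $L$ is a field of characteristic $0$, complete
for a discrete valuation $v\colon L^*\twoheadrightarrow\ZZ$, with
valuation ring $\cO$. We assume that the residue field $k$ is separably
closed of characteristic $p\ge5$. We do \emph{not} assume that it is
perfect. Set $e=v(p)$. Every finite extension of $L$ is a field of the
same kind; if its degree is prime to $p$, then it is totally and tamely
ramified, with residue field $k$.

Let $\cE$ be an elliptic curve over $\cO$ with ordinary special fiber
$\cE_k$ and generic fiber $E$. We fix an identification of its
connected--\'etale sequence with
\begin{equation}\label{e.conn}
0\longrightarrow\mu_{p^\infty}\longrightarrow\cE[p^\infty]
\overset{\pi}{\longrightarrow}\QQ_p/\ZZ_p\longrightarrow0.
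\end{equation}
We extend $\pi$ by zero to the torsion of order prime to $p$, and regard
$\ZZ/p$ as the subgroup of $\QQ_p/\ZZ_p$ generated by $1/p$.

The map $\rH^1(L,E_{\mathrm{tors}})\to\rH^1(L,E)$ is surjective, and its
kernel consists of the Kummer classes of points of $E(L)=\cE(\cO)$.
These classes extend over $\cO$. They are killed by $\pi_*$, because
$\cO$ has no non-trivial finite \'etale covers. Hence $\pi_*$ induces a
homomorphism
\[
\theta\colon\rH^1(L,E)\longrightarrow\rH^1(L,\QQ_p/\ZZ_p),
\]
compatible with finite extensions of $L$. If $p\xi=0$, then
$\theta(\xi)$ is a character with values in $\ZZ/p$, which we view as a
$\ZZ/p$-torsor over $L$.

\begin{lemma}\label{l.kernel}
If $p\xi=0$ and $\theta(\xi)=0$, then for some $n$ the class $\xi$
vanishes over every finite extension of $L$ whose ramification index is
divisible by $p^n$.
\end{lemma}

\begin{proof}
By \eqref{e.conn}, $\xi$ comes from
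$\rH^1(L,\mu_{p^n})=L^*/L^{*p^n}$ for some $n$. Over an extension $L'$
as in the statement, with valuation ring $\cO'$, this class is
represented by a unit. So $\xi_{L'}$ comes from $\rH^1(\cO',\cE)$, which
is zero because $\cE$ is smooth and $\cO'$ is strictly henselian.
\end{proof}

Let $Y$ be the fiber over $1$ of the map
$\cE[p]^\vee\to\mu_p^\vee=\ZZ/p$. It parametrizes the characters of
$\cE[p]$ that extend the tautological character of $\mu_p$, or,
equivalently, the splittings of
\[
0\longrightarrow\mu_p\longrightarrow\cE[p]\longrightarrow\ZZ/p
\longrightarrow0.
\]
It is a $\mu_p$-torsor, so $Y=\Spec\cO[x]/(x^p-q)$ for some $q\in\cO^*$.
Up to normalization, $q$ is the Serre--Tate parameter of $\cE$ modulo
$p$-th powers.

\begin{proposition}\label{p.dual}
Let $\xi\in\rH^1(L,E)[p]$ be visible in an abelian variety $J$ such that
$B=J/E$ is semistable. Assume that $Y(L)=\emptyset$ or that
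$\zeta_p\notin L$. Then there is a finite flat group scheme $\cQ$ over
$\cO$, with generic fiber $\ZZ/p$, such that
\begin{enumeratea}
\item $\theta(\xi)$ extends to a $\cQ$-torsor over $\cO$, and
\item $Y_L$ extends to a $\cQ^\vee$-torsor over $\cO$.
\end{enumeratea}
\end{proposition}

\begin{proof}
If $\theta(\xi)=0$ we can take $\cQ=\ZZ/p$, so assume that
$\theta(\xi)\ne0$. Choose $N$, $b$ and $\phi$ as in
Lemma~\ref{l.kummer}, with $p\mid N$, and let $p^n$ be the $p$-part of
$N$.

We use the Raynaud uniformization of $B$; see \cite[\S1]{bl}. It
provides a group scheme $\cG$ over $\cO$, which is an extension of an
abelian scheme by a torus $\cT$, and a Galois-equivariant surjection
$u\colon\cG(\overline L)\to B(\overline L)$ whose kernel is a lattice.
Since $k$ is separably closed, $\cT$ is split and the lattice has
trivial Galois action. Hence $u(\cG(L))=B(L)$. Moreover
$\cG(L)=\cT(L)+\cG(\cO)$, because $\cG/\cT$ is proper and
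$\rH^1(\cO,\cT)=0$. Write $b=u(t+z)$ with $t\in\cT(L)$ and
$z\in\cG(\cO)$. Let
\[
\psi\colon\cG[N]_L\longrightarrow E[p^n]
\]
be the $p$-primary component of $\phi\circ u$. Then
\begin{equation}\label{e.two-terms}
\theta(\xi)=(\pi\psi)_*\kappa_N(t)+(\pi\psi)_*\kappa_N(z).
\end{equation}

\smallskip
\emph{Step 1: the first term of \eqref{e.two-terms} vanishes.}
It is enough to show that $\pi\psi$ is zero on $\cT[N]_L$. Otherwise the
image of $\cT[N](\overline L)$ under $\psi$ contains a point $x$ with
$\pi(x)=1/p$. The Galois group acts on $x$ through the cyclotomic
character $\chi$, and it fixes $\pi(x)$. So $\chi\equiv1\pmod p$, that
is, $\zeta_p\in L$. Since $\mu_{p^\infty}$ is divisible, there is a
point $x'\in\mu_{p^\infty}(\overline L)$ with $px'=px$. The point $x-x'$
lies in $E[p]$, and the Galois group acts on it through $\chi$, hence
trivially. As $\pi(x-x')=1/p$, it gives an $L$-point of $Y$. This
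contradicts our assumption.

\smallskip
\emph{Step 2: construction of $\cQ$.}
Let $H\subseteq E[p^n]$ be the subgroup generated by $\mu_{p^n}$ and the
image of $\psi$. Dividing $\cG[N]\times\mu_{p^n}$ by the schematic
closure of the kernel of $(\cG[N]\times\mu_{p^n})_L\to H$, we obtain a
finite flat model $\cH$ of $H$. It receives homomorphisms from $\cG[N]$
and $\mu_{p^n}$.

The homomorphism $\mu_{p^n}\to\cH$ is a closed immersion. Indeed, let
$\cM\subseteq\cH$ be the closure of its generic fiber. Then
$\cM^\vee\to\ZZ/p^n$ is a finite morphism of flat $\cO$-schemes which is
an isomorphism over $L$, and whose target is normal. So it is an
isomorphism.

Set $\cR=\cH/\mu_{p^n}$. Its generic fiber is the constant cyclic group
$\pi(H)$. By Step~1, $\theta(\xi)$ is the generic fiber of the image
$c\in\rH^1(\cO,\cR)$ of $\kappa_N(z)$. In particular $\pi(H)\ne0$. Let
$\cQ\subseteq\cR$ be the closure of $\ZZ/p$.

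\smallskip
\emph{Step 3: proof of \textup{(a)}.}
The character $\theta(\xi)$ takes values in $\ZZ/p$. So the
$\cR/\cQ$-torsor induced by $c$ has an $L$-point. Being finite over
$\cO$, it has an $\cO$-point. Hence $c$ comes from $\rH^1(\cO,\cQ)$.

\smallskip
\emph{Step 4: proof of \textup{(b)}.}
Let $\cH_1\subseteq\cH$ be the inverse image of $\cQ$. Cartier duality
gives an exact sequence
\[
0\longrightarrow\cQ^\vee\longrightarrow\cH_1^\vee
\longrightarrow\ZZ/p^n\longrightarrow0.
\]
The fiber over $1$ is the $\cQ^\vee$-torsor of characters of $\cH_1$
that extend the tautological character of $\mu_{p^n}$. The generic fiber
of $\cH_1$ is the full inverse image of $\ZZ/p$ in $E[p^n]$. This is
$E[p]+\mu_{p^n}$, the pushout of $E[p]$ along $\mu_p\subseteq\mu_{p^n}$.
Therefore restriction of characters to $E[p]$ identifies the generic
fiber of our torsor with $Y_L$.
\end{proof}

For a finite \'etale $L$-scheme $Z$, let $\delta(Z)$ be the valuation of
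the discriminant of the normalization of $\cO$ in $Z$.

\begin{corollary}\label{c.disc}
Under the assumptions of Proposition~\ref{p.dual},
\[
\delta\bigl(\theta(\xi)\bigr)+\delta(Y_L)\le pe.
\]
\end{corollary}

\begin{proof}
By the classification of Tate and Oort \cite{to}, the schemes $\cQ$ and
$\cQ^\vee$ are given by equations $x^p=ax$ and $x^p=a'x$, where
$a,a'\in\cO$ and $v(a)+v(a')=e$. Their discriminants have valuations
$pv(a)$ and $pv(a')$. A torsor has the same discriminant ideal as its
group, since the two schemes are isomorphic after a faithfully flat base
change. Normalization does not increase the valuation of the
discriminant.
\end{proof}

We can now prove the local statement on which the rest of the paper
depends. Part (c) is an instance of the familiar rigidity of finite flat
group schemes for $e<p-1$ \cite{raynaud}; the same bound on $e$ appears
in connection with visibility in \cite[Theorem 3.1]{as}.

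\begin{theorem}\label{t.local}
Let $\xi\in\rH^1(L,E)[p]$, and write $\vd\xi=d+1$. Then $\theta(\xi)=0$
in each of the following cases.
\begin{enumeratea}
\item $2d<p-1$, and $j(\cE_k)$ is not a $p$-th power in $k$.
\item $2d<p-1$, $e=1$, $k$ is perfect, and $Y(L)=\emptyset$.
\item $3^{4d^2}<p$ and $e=1$.
\end{enumeratea}
\end{theorem}

\begin{proof}
We may assume that $d\ge1$. Let $\xi$ be visible in $J$, with $B=J/E$ of
dimension $d$. By Lemma~\ref{l.semistable}, $B$ becomes semistable over
an extension $L'/L$ of degree $m$ prime to $p$; in case (c) we can take
$m<p-1$. A non-zero character of order $p$ remains non-zero over $L'$.
So it suffices to show that $\theta(\xi_{L'})=0$.

(a) The hypothesis is unchanged if we replace $L$ by $L'$, and we do so.
We claim that the residue of $q$ is not a $p$-th power in $k$. Otherwise
$\cE_k[p]$ splits, and $\cE_k$ has a $k$-rational point of order $p$.
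Let $E'$ be the quotient by this point. The dual isogeny $E'\to\cE_k$ is
inseparable of degree $p$. Thus $\cE_k$ is the Frobenius twist of $E'$
and $j(\cE_k)=j(E')^p$, a contradiction.

It follows that $\cO[x]/(x^p-q)$ is a discrete valuation ring. So
$Y(L)=\emptyset$ and $\delta(Y_L)=pe$. Corollary~\ref{c.disc} now gives
$\delta(\theta(\xi))=0$. Hence $\theta(\xi)$ extends to a finite \'etale
cover of $\cO$, and it is trivial.

(b) Teichm\"uller representatives and the elements of $1+p^2\cO$ are
$p$-th powers. Since $Y(L)=\emptyset$, we may therefore assume that
$v(q-1)=1$. Then $(1+x)^p-q$ is an Eisenstein polynomial, and
$\delta(Y_L)=p$. Suppose that $\theta(\xi)\ne0$. It defines a wildly
ramified Galois extension of degree $p$, so
$\delta(\theta(\xi))\ge2(p-1)$.

Let $M/L$ be any field extension of degree $p$, with discriminant
exponent $\delta$, and let $\delta'$ be the discriminant exponent of
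$ML'/L'$. All the extensions involved are totally ramified. Computing
the different of $ML'/L$ through $L'$ and through $M$, we find
\[
\delta'+p(m-1)=(m-1)+m\delta,\qquad\text{so}\qquad
\delta'=m\delta-(p-1)(m-1).
\]
Hence, over $L'$,
\begin{align*}
\delta\bigl(\theta(\xi_{L'})\bigr)+\delta(Y_{L'})
&\ge m(3p-2)-2(p-1)(m-1)\\
&=pm+2(p-1).
\end{align*}
But $Y(L')=\emptyset$, and $L'$ has absolute ramification index $m$.
This contradicts Corollary~\ref{c.disc}.

(c) Since $m<p-1$, we have $\zeta_p\notin L'$, and
Proposition~\ref{p.dual} applies over $L'$. The resulting group $\cQ$ is
given by $x^p=ax$, where the valuation of $a$ lies between $0$ and $m$.
Its generic fiber is constant, so $a$ is a $(p-1)$-st power. Hence $a$
is a unit, $\cQ$ is \'etale, and every $\cQ$-torsor is trivial.
\end{proof}

\section{Number fields}\label{s.number}

In this section $L$ is the completion of the maximal unramified
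extension of $\QQ_p$, where $p\ge5$.

\begin{lemma}\label{l.Qp}
Let $E/\QQ_p$ have good reduction, with trace of Frobenius
$a_p\not\equiv0,1\pmod p$. Then $\rH^1(\QQ_p,E)[p]$ has order $p$, and
$\theta(\xi_L)\ne0$ for each of its non-zero elements $\xi$.
\end{lemma}

\begin{proof}
The reduction is ordinary, so there is an exact sequence
\[
0\longrightarrow M^\vee\longrightarrow E[p]\longrightarrow M
\longrightarrow0,
\]
where $M$ is unramified of order $p$. Frobenius acts on $M$ by $a_p$, so
$\rH^0(\QQ_p,M)=0$. By local duality $\rH^2(\QQ_p,M^\vee)=0$. Hence
$\rH^1(\QQ_p,E[p])$ surjects onto $\rH^1(\QQ_p,M)$. The latter group is
non-zero by the local Euler characteristic formula, and it contains no
non-zero unramified class. This gives a class
$\xi\in\rH^1(\QQ_p,E)[p]$ with $\theta(\xi_L)\ne0$.

Neither $M$ nor $M^\vee$ has non-zero invariants, so $E(\QQ_p)[p]=0$ and
$E(\QQ_p)/pE(\QQ_p)$ has order $p$. By Tate duality, so does
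$\rH^1(\QQ_p,E)[p]$.
\end{proof}

The following approximation property is well known.

\begin{lemma}\label{l.approx}
Let $E$ be an elliptic curve over a number field $K$, and $w$ a place of
$K$. Then $\rH^1(K,E)[p]\to\rH^1(K_w,E)[p]$ is surjective.
\end{lemma}

\begin{proof}
It suffices to prove that $\rH^1(K,E[p])\to\rH^1(K_w,E[p])$ is
surjective. The module $E[p]$ is self-dual. So by Poitou--Tate duality
\cite[\S9.2]{nsw} it is enough to show that a class
$s\in\rH^1(K,E[p])$ that vanishes at all places other than $w$ is zero.
By Chebotarev's theorem, $s$ is inflated from $G=\Gal(K(E[p])/K)$ and
vanishes on all cyclic subgroups of $G$. A Sylow $p$-subgroup of
$G\subseteq\GL_2(\FF_p)$ is cyclic, so $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.number}]
(a) Fix $d\ge1$. Choose a prime $p>3^{4d^2}$ that splits completely in
$K(E[4])$, and such that $E$ has good reduction at a place $w$ above
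$p$. Then $K_w=\QQ_p$. Frobenius acts trivially on $E[4]$, so its trace
satisfies $a_p\equiv2\pmod4$. Since $|a_p|\le2\sqrt p<p-1$, we have
$a_p\not\equiv0,1\pmod p$. Lemmas~\ref{l.Qp} and~\ref{l.approx} give a
class $\xi\in\rH^1(K,E)[p]$ with $\theta(\xi_L)\ne0$. By
Theorem~\ref{t.local}(c), $\vd\xi\ge\vd\xi_L>d+1$.

(b) By the same two lemmas such classes exist, and they all satisfy
$\theta(\xi_L)\ne0$. If $Y$ had an $L$-point, then $E[p]$ would be
isomorphic to $\mu_p\times\ZZ/p$ over $L$, and would be tamely ramified.
So Theorem~\ref{t.local}(b) applies, and it gives
$2(\vd\xi_L-1)\ge p-1$.
\end{proof}

\begin{remark}\label{r.exist}
For every $p\ge5$ there is an elliptic curve over $\FF_p$ with $a_p=2$,
by Deuring's theorem. By Serre--Tate theory \cite{katz}, its lifts to
$\ZZ_p$ are the $\ZZ_p$-points of an unramified twist of the formal
multiplicative group. A lift that is not congruent to the canonical lift
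modulo $p^2$ has a parameter $q$ with $v(q-1)=1$, so its $p$-torsion is
wildly ramified. Every elliptic curve over $\QQ$ that is $p$-adically
close enough to such a lift satisfies the hypotheses of
Theorem~\ref{t.number}(b).
\end{remark}

\section{Cohomology classes near the special fiber}\label{s.hodge}

Global differential forms give rise to mod $p$ cohomology classes that
survive on every dense Zariski open set. This was shown by Bloch and
Esnault \cite[Theorem 1.2]{be} for ordinary reduction, and by Farb,
Kisin and Wolfson \cite[Theorem 4]{fkw} without that assumption. We need
classes that survive on \'etale neighborhoods of the generic point of
the special fiber, and we include a proof of this variant.

\begin{proposition}\label{p.survive}
Let $p\ge5$, let $F/\QQ_p$ be a finite extension, and let $\cX$ be a
smooth projective $\cO_F$-scheme whose fibers are geometrically
connected surfaces. Assume that $\rH^0(\cX,\Omega^2_{\cX/\cO_F})\ne0$
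and that $\rH^2(\cX,\Omega^1_{\cX/\cO_F})$ is torsion free. Then there
is a class $\beta\in\rH^2(\cX_{\CC_p},\ZZ/p)$ with the following
property. If $\cU\to\cX_{\cO_{\CC_p}}$ is \'etale and $\cU$ has
non-empty special fiber, then the pullback of $\beta$ to $\cU_{\CC_p}$
is non-zero.
\end{proposition}

\begin{proof}
Set $\lambda=\zeta_p-1$. For a smooth $p$-adic formal scheme $\fU$ over
$\cO_{\CC_p}$ with adic generic fiber $U$, let
$\cK_\fU=R\nu_*\widehat\cO^+_U$, where $\nu$ is the projection from the
pro-\'etale site of $U$ to the Zariski site of $\fU$. Let $\fX$ be the
completion of $\cX_{\cO_{\CC_p}}$, with generic fiber $X$. We trivialize
all twists, and we use the following results.
\begin{enumerate}[\upshape (i)]
\item There are natural isomorphisms
\[
\cH^j(\cK_\fU)/\cH^j(\cK_\fU)[\lambda]\simeq
\cH^j(L\eta_\lambda\cK_\fU)\simeq\Omega^j_\fU,
\]
where $\cH^j$ denotes the $j$-th cohomology sheaf. The natural map
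$L\eta_\lambda\cK_\fU\to\cK_\fU$ induces multiplication by $\lambda^j$
on $\Omega^j_\fU$ \cite[Lemmas 6.4 and 6.10, Theorem 8.3]{bms}.
\item The spectral sequence
$\rH^i(\fX,\Omega^j_\fX)\Rightarrow\rH^{i+j}(\fX,L\eta_\lambda\cK_\fX)$
degenerates after inverting $p$, when it becomes the Hodge--Tate
spectral sequence \cite[Theorem 13.3]{bms}.
\item The cokernel of
$\rH^2(X,\ZZ_p)\otimes_{\ZZ_p}\cO_{\CC_p}\to\rH^2(X,\widehat\cO_X^+)$ is
killed by the maximal ideal $\mathfrak m$ of $\cO_{\CC_p}$
\cite[Theorem 5.1 and the proof of Theorem 8.4]{scholze}.
\end{enumerate}

By (i) there is an $\cO_{\CC_p}$-linear map
\[
\tau\colon\rH^2(U,\widehat\cO^+_U)\longrightarrow
\rH^0\bigl(\fU,\cH^2(\cK_\fU)\bigr)\longrightarrow
\rH^0(\fU,\Omega^2_\fU),
\]
compatible with \'etale pullback. Put $W=\rH^0(\fX,\Omega^2_\fX)$; this
is a non-zero free $\cO_{\CC_p}$-module of finite rank. In the spectral
sequence of (ii), the differentials leaving $W$ land in
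$\rH^2(\fX,\Omega^1_\fX)$, which is torsion free, and in
$\rH^3(\fX,\cO_\fX)=0$. So they vanish. By (i), the image of $\tau$ for
$\fU=\fX$ contains $\lambda^2W$.

By (iii), the span of $\tau(\rH^2(X,\ZZ_p))$ then contains
$\mathfrak m\lambda^2W$. This is not contained in $pW$, because
$2/(p-1)<1$. Choose $\tilde\beta\in\rH^2(X,\ZZ_p)$ with
$\tau(\tilde\beta)\notin pW$, and let $\beta$ be its reduction modulo
$p$, viewed as a class on $\cX_{\CC_p}$.

Suppose that $\beta$ vanishes on $\cU_{\CC_p}$, and let $\fU$ be the
completion of $\cU$. Then $\tilde\beta$ becomes divisible by $p$ in the
pro-\'etale cohomology of $U$. So $\tau(\tilde\beta)$ vanishes on
$\cU\otimes\cO_{\CC_p}/p$. By faithful flatness it vanishes on the image
of this scheme, a non-empty open subscheme of
$\cX\otimes\cO_{\CC_p}/p$. Such an open subscheme is schematically
dense, since $\cX$ is smooth with geometrically irreducible special
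fiber. Hence $\tau(\tilde\beta)\in pW$, a contradiction.
\end{proof}

\section{Elliptic surfaces}\label{s.surfaces}

Let $E$ be an elliptic curve over $K=\CC(C)$, and let $X\to C$ be its
minimal elliptic surface. For every algebraic extension $K'$ of $K$,
Tsen's theorem and the Hochschild--Serre spectral sequence give a
natural isomorphism
\begin{equation}\label{e.brauer}
\Br E_{K'}\simeq\rH^1(K',E).
\end{equation}
For $K'=K$ it identifies $\Br X$ with $\Sha(E)$ \cite[\S4]{brauer3}. The
Kummer sequence therefore gives a surjection
\begin{equation}\label{e.onto}
\rH^2(X,\mu_p)\longrightarrow\Sha(E)[p],
\end{equation}
which kills the classes of divisors.

\begin{definition}\label{d.model}
A \emph{good model at $p$} consists of a field isomorphism
$\CC\simeq\overline\QQ_p$, a finite extension $F/\QQ_p$, and a model
$\cX\to\cC$ over $\cO_F$ of the fibration $X\to C$ with its zero
section, such that:
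\begin{enumeratea}
\item $\cX$ and $\cC$ are smooth and projective over $\cO_F$, with
geometrically connected fibers;
\item $\rH^2(\cX,\Omega^1_{\cX/\cO_F})$ is torsion free;
\item the fiber of $\cX$ over the generic point of the special fiber of
$\cC$ is an elliptic curve whose $j$-invariant satisfies $dj\ne0$.
\end{enumeratea}
\end{definition}

\begin{proposition}\label{p.proper}
Assume that $p_g(X)>0$ and that there is a good model at a prime
$p\ge5$. Then the classes $\xi\in\Sha(E)[p]$ with $\vd\xi<(p+1)/2$
generate a proper subgroup of $\Sha(E)[p]$.
\end{proposition}

\begin{proof}
Identify $\CC$ with $\overline\QQ_p$. Then $K$ is the union of the
function fields $F'(\cC)$, where $F'$ runs through the finite extensions
of $F$. The special fiber of $\cC_{\cO_{F'}}$ defines a discrete
valuation of $F'(\cC)$. Together these give a valuation of $K$, which we
extend to $\overline K$. Let $S_{F'}\subseteq\overline K$ be the
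corresponding strict henselization of $F'(\cC)$, and let $L_{F'}$ be its
completion. Set
\[
S=\bigcup_{F'}S_{F'},\qquad
Z=\ker\bigl(\Sha(E)[p]\longrightarrow\rH^1(S,E)\bigr).
\]

We first show that $Z$ contains every $\xi\in\Sha(E)[p]$ with
$\vd\xi<(p+1)/2$. For $F'$ large enough, $\xi$ comes from a class over
$F'(\cC)$ that is killed by $p$ and has the same visibility dimension.
The residue field of $L_{F'}$ is a separable closure of the function
field of the special fiber of $\cC$. By condition (c), $E$ has good
reduction over $L_{F'}$, and the $j$-invariant of the reduction is not a
$p$-th power. In particular it is transcendental over $\FF_p$, so the
reduction is ordinary. Theorem~\ref{t.local}(a) gives $\theta(\xi)=0$
over $L_{F'}$.

The ramification index of $L_{F''}/L_{F'}$ is that of $F''/F'$. So by
Lemma~\ref{l.kernel} the class $\xi$ vanishes over $L_{F''}$ for a
suitable $F''$. A smooth variety over a henselian discretely valued
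field has a rational point as soon as it has one over the completion.
Hence $\xi$ vanishes over $S_{F''}$, and $\xi\in Z$.

It remains to show that $Z\neq\Sha(E)[p]$. Let $\beta$ be the class of
Proposition~\ref{p.survive}. After choosing $\zeta_p$ we may regard it
as an element of $\rH^2(X,\mu_p)$. Suppose that its image under
\eqref{e.onto} lies in $Z$. By \eqref{e.brauer}, $\beta$ then vanishes
in $\rH^2(S(E),\mu_p)=\Br(S(E))[p]$.

By a limit argument there are a field $F'$ over which $\beta$ is
defined, and a connected \'etale $\cC_{\cO_{F'}}$-scheme $\cC'$ with
non-empty special fiber, such that $\beta$ vanishes on a dense open
subscheme $V$ of $\cX'_{F'}$, where $\cX'=\cX\times_\cC\cC'$. The
closure of $\cX'_{F'}\smallsetminus V$ in $\cX'$ has relative dimension
at most $1$ over $\cO_{F'}$. Its complement is therefore an \'etale
$\cX_{\cO_{F'}}$-scheme with non-empty special fiber and with generic
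fiber $V$. This contradicts the choice of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.surfaces}]
By Proposition~\ref{p.proper}, we only need to find good models at
almost all primes. Spread out $X\to C$ and its zero section over a
finitely generated subring $R\subseteq\CC$. After localizing $R$ we may
assume the following. Both schemes are smooth and projective over $R$,
with geometrically connected fibers. All cohomology groups of the sheaf
of relative $1$-forms on the surface are free $R$-modules, so that they
commute with base change. Finally, since $j$ is non-constant, the base
curve has an open subscheme that meets every fiber, over which the
fibration is smooth and $j$ is an \'etale map to the affine line.

By Noether normalization, $R[1/N]$ is finite over a polynomial ring
$\ZZ[1/N][x_1,\dots,x_r]$ for some $N>0$. For $p\nmid N$, send the $x_i$
to algebraically independent elements of $\ZZ_p$. This extends to an
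embedding of $R$ into $\cO_F$, for some finite extension $F/\QQ_p$. The
fields $\CC$ and $\overline\QQ_p$ are algebraically closed, and they
have the same transcendence degree over the fraction field of $R$. So
the embedding extends to an isomorphism $\CC\simeq\overline\QQ_p$. Base
change to $\cO_F$ gives a good model.
\end{proof}

\begin{lemma}\label{l.weierstrass}
The surface of Theorem~\ref{t.generic} has a good model at every prime
$p\ge5$.
\end{lemma}

\begin{proof}
Consider pairs $(\bar a,\bar b)$ of sections of $\cO(4h)$ and $\cO(6h)$
on $\PP^1$ over $\overline\FF_p$. Those for which
$\Delta=4\bar a^3+27\bar b^2$ has a multiple zero at a given point form
a subset of codimension $2$. So there is a pair, defined over a finite
field, for which $\Delta$ has only simple zeros. The associated
Weierstrass surface $f\colon X_0\to\PP^1$ is smooth. Its $j$-invariant
has simple poles, so $dj\ne0$.

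Lift the coefficients of $\bar a$ and $\bar b$ to algebraically
independent elements of $\cO_F$, where $F/\QQ_p$ is finite and
unramified. Choose an isomorphism $\CC\simeq\overline\QQ_p$ that sends
the coefficients of $a$ and $b$ to these lifts. The resulting
Weierstrass scheme $\cX\to\PP^1_{\cO_F}$ satisfies conditions (a) and
(c) of Definition~\ref{d.model}.

For (b), note that the Kodaira--Spencer map of the generic fiber of $f$
is non-zero, since $dj\neq0$. Hence a global $1$-form on $X_0$ restricts
to zero on that fiber, and it equals $f^*\alpha$ for a rational form
$\alpha$ on $\PP^1$. Restricting to the zero section shows that $\alpha$
is regular, so $\alpha=0$. By Serre duality
$\rH^2(X_0,\Omega^1_{X_0})=0$. Base change and Nakayama's lemma now give
$\rH^2(\cX,\Omega^1_{\cX/\cO_F})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.generic}]
The upper bound is \eqref{e.upper-1}. For the lower bound, we replace
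$\xi$ by a multiple and assume that it has order $p$. Every non-zero
class has visibility dimension at least $2$, so we may also assume that
$p\ge5$.

Let $\Lambda\subseteq\rH^2(X(\CC),\ZZ)$ be the orthogonal complement of
the zero section and a fiber. It is an even unimodular lattice of rank
$12h-4$ that contains two hyperbolic planes. The section and the fiber
span a unimodular lattice, so \eqref{e.onto} induces a surjection
$\Lambda/p\Lambda\to\Sha(E)[p]$.

The monodromy group of the family of all smooth Weierstrass surfaces
with the given $h$ has index at most $2$ in $\mathrm O(\Lambda)$; see
\cite[\S4]{djf} and \cite[Theorem 4.4]{landesman}. Its reduction modulo
$p$ contains the commutator subgroup of $\mathrm O(\Lambda/p\Lambda)$,
and so it acts irreducibly on $\Lambda/p\Lambda$.

Let $\Gamma$ be the group of field automorphisms of $\CC$ that fix
$\overline\QQ$ and the coefficients of $a$ and $b$. Since $X$ is the
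geometric generic fiber of the family, $\Gamma$ acts on
$\rH^2(X,\mu_p)$ through the full monodromy group. It also acts on
$\Sha(E)[p]$ by transport of structure. This action is compatible with
\eqref{e.onto} and preserves the visibility dimension.

The classes with $\vd\xi<(p+1)/2$ therefore generate a $\Gamma$-stable
subgroup of $\Sha(E)[p]$. Since $p_g(X)=h-1>0$, it is a proper subgroup,
by Lemma~\ref{l.weierstrass} and Proposition~\ref{p.proper}. By
irreducibility it is zero.
\end{proof}

\end{document}
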